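# Degenerate operators on the half-line: analyticity implies a bounded $H^\infty$-calculus, for all potentials and all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the weights $w$ for which $y^\alpha(D_{yy}+\frac cyD_y)-V$ generates a bounded analytic semigroup on $L^p(w)$. Here $\alpha,c\in\mathbb R$ and the locally integrable potential $V\ge0$ are arbitrary. Every such semigroup has maximal regularity, and its generator has a bounded $H^\infty$-calculus of optimal angle. For power weights we find the exact range of exponents for each $V$.

## 1. Introduction

Let $\alpha,c\in\mathbb R$, $1<p<\infty$, $d\mu=y^{c-\alpha}dy$, and $0\le V\in L^1_{loc}(0,\infty)$. No condition is imposed on $V$ at $0$ or at $\infty$. Put
$$L_V=y^\alpha\Big(D_{yy}+\frac cyD_y\Big)-V .$$
As in [1], $A=-L_V$ is the self-adjoint operator in $L^2(\mu)$ given by the form $\int|u'|^2y^c\,dy+\int V|u|^2d\mu$ on its maximal domain. We write $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ and $L^p_m=L^p(y^mdy)$.

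### Previous results

Metafune, Negro and Spina [1, Theorem 7.2] assume that $\alpha<2$, that $V$ is $\mu$-integrable near $0$, and that
$$0<\frac{m+1}p<c+1-\alpha. \tag{1.1}$$
They prove that $L_V$ generates a bounded analytic semigroup of angle $\pi/2$ on $L^p_m$, with maximal regularity and with $\mathcal R$-bounds uniform in $V$. Their Gaussian estimates, combined with [2, 3], also give an $H^\infty$-calculus for Muckenhoupt weights $w\in A_p(\mu)$. For power weights this is again the range (1.1).

Further results cover particular operators or give sufficient conditions.

* Larger ranges of power weights are known for inverse-square potentials [4] and for the Dirichlet Laplacian [5]; see [6] for recent Sobolev-space versions. Lindemulder and Veraar [5] ask for a characterization of the weights for which the Dirichlet Laplacian on $\mathbb R^d_+$ generates a bounded analytic semigroup, or has a bounded $H^\infty$-calculus.
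* For reverse Hölder potentials on $\mathbb R^d$, $d\ge3$, the papers [7, 8] bound maximal operators and Riesz transforms for classes of weights larger than $A_p$.
* For submarkovian semigroups and $p=2$, [9] obtains a calculus of angle $>\pi/2$ under a semigroup $A_2$ condition on $w$. It obtains maximal regularity when $w^\delta$ satisfies this condition for some $\delta>1$.

### New results

A *weight* is any measurable function with $0<w<\infty$ a.e. Let $X=L^p(w\,d\mu)$. For an operator $T$ bounded on $L^2$, let $\|T\|_X\in[0,\infty]$ be its $X$-norm on $X\cap L^2$. Put $R_\lambda=(\lambda+A)^{-1}$ and
$$\omega(X)=\inf\Big\{\sigma\in(0,\pi):\sup_{\lambda\in\Sigma_{\pi-\sigma}}\|\lambda R_\lambda\|_X<\infty\Big\}.$$
Then $\omega(X)<\pi/2$ if and only if $e^{-tA}$ extends to a bounded analytic $C_0$-semigroup on $X$. Strong continuity follows from weak continuity, which is inherited from $L^2$.

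For an open subinterval $J$, let $A_J$ be the operator on $J$ with Dirichlet conditions at the interior endpoints and the original conditions at the others. Put $\lambda_1(J)=\inf\operatorname{spec}(A_J)$.

**Theorem 1.** *For all $\alpha,c,V,p$ as above and every weight $w$, the following are equivalent.*

* **(a)** *$e^{-tA}$ extends to a bounded analytic semigroup on $X$.*
* **(b)** *There is $C$ such that $\|A_J^{-1}\|_X\le C/\lambda_1(J)$ whenever $\lambda_1(J)>0$.*
* **(c)** *$\omega(X)<\pi/2$, and for every $\sigma\in(\omega(X),\pi)$ and $F\in H^\infty(\Sigma_\sigma)$ one has $\|F(A)\|_X\le C_\sigma\|F\|_\infty$.*
* **(d)** *$e^{-tA}$ extends to a $C_0$-semigroup on $X$ with maximal regularity on $(0,\infty)$.*
* **(e)** *For some $\delta>0$ the set $\{e^{zL_W}:z\in\Sigma_\delta,\ V\le W\in L^1_{loc}\}$ is $\mathcal R$-bounded on $X$.*

Condition (b) is an explicit integral condition on $w$ and the solutions of $L_Vu=0$; see (3.7). By (c), the angles of sectoriality, of $\mathcal R$-sectoriality and of the $H^\infty$-calculus coincide. For general semigroups on $L^p$, $p\neq2$, (a) does not imply (d) [10].

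Every angle in $[0,\pi/2)$ occurs. Take $\alpha=2$, $c=1$, $V=1$ and $w=y^{pa}$ with $0\le a<1$. Then $A$ is similar to the Fourier multiplier $(\xi+ia)^2+1$ on $L^p(\mathbb R)$, and $\omega(X)=\arcsin a$. For $a=1$ the semigroup is bounded but not bounded analytic. We make no claim about the calculus in such cases.

Now let $\alpha<2$ and $c+1-\alpha>0$. Let $\phi>0$ solve $L_V\phi=0$ and lie in the domain of $L_V$ near $0$. It is unique up to a factor and nondecreasing (see §8). Define
$$\gamma_V=\sup\Big\{\gamma:\ \sup_{0<x<y}\frac{\phi(x)\,y^\gamma}{\phi(y)\,x^\gamma}<\infty\Big\}\in[0,\infty].$$

**Theorem 2.** *Let $\alpha<2$, $c+1-\alpha>0$ and $X=L^p_m$. The following are equivalent.*

* **(i)** *$\sup_{\lambda>0}\|\lambda(\lambda-L_V)^{-1}\|_X<\infty$.*
* **(ii)** *$-\gamma_V<\dfrac{m+1}p<c+1-\alpha+\gamma_V$.*
* **(iii)** *For every $\epsilon>0$, the sets $\{\lambda(\lambda-L_W)^{-1}:\lambda\in\Sigma_{\pi-\epsilon},\,W\ge V\}$ and $\{e^{zL_W}:z\in\Sigma_{\pi/2-\epsilon},\,W\ge V\}$ are $\mathcal R$-bounded on $X$.*
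* **(iv)** *$-L_V$ has a bounded $H^\infty$-calculus of angle $0$ on $X$.*

For $V=0$ we have $\gamma_V=0$, and (iii) recovers the generation, maximal regularity and $\mathcal R$-boundedness statements of [1, Theorem 7.2]. For $V=by^{\alpha-2}$ with $b>0$, $\gamma_V$ is the positive root of $\gamma(\gamma+c-1)=b$.

The range can grow without any pointwise lower bound on $V$. If $V\not\equiv0$ and $V(2y)=2^{\alpha-2}V(y)$, then $\phi(2y)=2^{\gamma_V}\phi(y)$ with $\gamma_V>0$.

**Tools from elsewhere.** The radius $\rho$ used below goes back to Otelbaev, Fefferman–Phong and Shen, and the splitting into local and global parts follows [7]. Hardy's inequality is applied to Green functions in [11]. We also use the Davies–Harrell formula, Widman's hole-filling trick and the Combes–Thomas method. The key steps are Lemmas 4 and 7.

## 2. Reduction to a Schrödinger operator

Let $I\subset\mathbb R$ be an open interval and let $q\in L^1_{loc}(I)$ be real. Let $A\ge0$ be a self-adjoint realization of $-D^2+q$ in $L^2(I)$ with separated boundary conditions. The form of $A_J$ is the restriction of the form of $A$ to functions vanishing off $J$.

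Write $B(x,r)=(x-r,x+r)$. Assume there are a Lipschitz function $\rho:I\to(0,\infty)$ and a constant $C_0$ such that:

* **(H1)** $B(x,\rho(x))\subset I$ and $\rho(x)\int_{B(x,\rho(x))}|q|\le C_0$ for all $x\in I$;
* **(H2)** $\lambda_1(J)\ge C_0^{-1}(\sup_J\rho)^{-2}$ for all intervals $J\subset I$.

**Theorem 3.** *Under (H1) and (H2), conditions (a), (b), (c) are equivalent on $X=L^p(I,w\,dx)$, for every weight $w$.*

Here $q$ may change sign. The case $I=(0,\infty)$, $q=0$, $\rho=x/2$ answers the two questions from [5] for $d=1$.

We now check that Theorem 3 applies to $-L_V$.

**The case $\alpha\ne2$.** Put $x=y^{1-\alpha/2}/|1-\alpha/2|$ and $\nu=(2c-\alpha)/(2-\alpha)$. Up to a common constant factor, $\mu$ becomes $x^\nu dx$ and the form becomes
$$\mathfrak a(v)=\int_0^\infty(|v'|^2+V|v|^2)\,x^\nu dx .$$
Multiplication by $x^{\nu/2}$ turns the operator into $-D^2+q$ with $q=\frac{\nu(\nu-2)}{4x^2}+V$. The boundary conditions are separated, because the form domain is stable under smooth multipliers that are constant near each end. These transformations map weighted $L^p$ spaces onto weighted $L^p$ spaces.

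Set
$$\rho(x)=\sup\Big\{r\le x/2:\ r\int_{B(x,r)}V\le1\Big\}.$$
If $r$ is admissible at $x$ and $|x-x'|<r$, then $r-|x-x'|$ is admissible at $x'$. So $\rho$ is 1-Lipschitz, and (H1) is clear.

For (H2), let $R=\sup_J\rho<\infty$ and let $v$ vanish off $J$. If $x\in J$ and $x>2R$, then $\rho(x)<x/2$. Hence $\rho(x)\int_BV=1$ for $B=B(x,\rho(x))$. Integrate the inequality $|v(s)|^2\le2|v(t)|^2+2|B|\int_B|v'|^2$ over $B\times B$ against $\rho(x)V(t)\,ds\,dt$. This gives
$$\int_B|v|^2\le8R^2\int_B(|v'|^2+V|v|^2).$$
The weight $x^\nu$ is comparable to a constant on $B$. Every compact subset of $J\cap(2R,\infty)$ is covered by such intervals with overlap at most two. Therefore
$$\int_{2R}^\infty|v|^2x^\nu\,dx\le CR^2\mathfrak a(v).$$

It remains to treat $(0,2R)$. If $\nu>-1$, apply Hardy's inequality $\int|h|^2x^\nu\le C\int|h'|^2x^{\nu+2}$ to $h=\chi v$, where $\chi=1$ on $(0,2R)$, $\chi=0$ beyond $4R$, and $|\chi'|\le1/R$. If $\nu\le-1$, then $v(0)=0$ and $|v(x)|^2\le x^{1-\nu}\mathfrak a(v)$. In both cases $\int_0^{2R}|v|^2x^\nu\le CR^2\mathfrak a(v)$. This proves (H2).

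**The case $\alpha=2$.** Put $x=\log y$ and multiply by $e^{(c-1)x/2}$. This gives $I=\mathbb R$ and $q=V+(c-1)^2/4\ge0$. Take $\rho(x)=\sup\{r\le1+|x|:r\int_{B(x,r)}q\le1\}$. The covering argument handles $|x|>R$. A cutoff and Poincaré's inequality handle $|x|\le R$.

Sections 3–6 prove Theorem 3. There $X'=L^{p'}(w^{1-p'}dx)$. Green kernels are symmetric, so (a), (b) and $\omega(X)$ do not change when $X$ is replaced by $X'$.

## 3. Green functions, and (a) ⇒ (b)

By Weyl's theory, the kernel of $(\lambda+A_J)^{-1}$ is
$$G^J_\lambda(x,y)=u_-(x\wedge y)\,u_+(x\vee y).$$
Here $u_\mp$ solve $-u''+(q+\lambda)u=0$, lie in the domain near the left and right end respectively, and satisfy $u_-'u_+-u_-u_+'=1$. Put $g_\lambda^J(x)=G^J_\lambda(x,x)$ and $G_\lambda=G^I_\lambda$.

Point evaluations are continuous on the form domain. The spectral theorem therefore gives
$$G^J_\lambda(x,y)=\int_{[\lambda_1(J),\infty)}\frac{de_{xy}(t)}{t+\lambda},$$
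where $(e_{xy})$ is a positive semidefinite matrix of measures and $e_{xx}\ne0$.

Let $|\arg\lambda|\le\theta<\pi$ and $s=\cos(\theta/2)$. The numbers $(t+\lambda)^{-1}$ lie in a sector of opening $\theta$, so $|g^J_\lambda(x)|\ge s\int|t+\lambda|^{-1}de_{xx}>0$. By Cauchy–Schwarz,
$$|G^J_\lambda(x,y)|^2\le s^{-2}|g^J_\lambda(x)g^J_\lambda(y)|. \tag{3.1}$$

For real $\lambda>-\lambda_1(J)$, (3.1) holds with $s=1$. Also $g^J_\lambda>0$, so $G^J_\lambda>0$ and $e^{-tA_J}$ is positive. The product form of the kernel and (3.1) then give
$$G^J_\lambda(x,t)G^J_\lambda(t,y)\le g^J_\lambda(t)\,G^J_\lambda(x,y)\qquad(\lambda>-\lambda_1(J)). \tag{3.2}$$

If $J'$ is a component of $J\setminus\{z\}$, then on $J'\times J'$
$$G^{J'}_\lambda(x,y)=G^J_\lambda(x,y)-\frac{G^J_\lambda(x,z)G^J_\lambda(z,y)}{g^J_\lambda(z)}. \tag{3.3}$$
In particular, positive Green functions increase with the interval.

Let $z\in I$ be an endpoint of $J$. Denote by $h^{J,z}_\lambda$ the solution on $J$ that equals $1$ at $z$ and lies in the domain near the other end. Then
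$$h^{J,z}_\lambda(x)=\lim_{y\to z}G^J_\lambda(x,y)/|y-z|. \tag{3.4}$$
If $\lambda_1(J)>0$ and $\operatorname{Re}\lambda\ge0$, positivity of the semigroup gives $|G^J_\lambda|\le G^J_0$, hence $|h^{J,z}_\lambda|\le h^{J,z}_0$. In this case every $u\in D(A)$ satisfies
$$u=(\lambda+A_J)^{-1}\big(1_J(\lambda+A)u\big)+\sum_{z\in I\cap\partial J}u(z)\,h_\lambda^{J,z}\quad\text{on }J. \tag{3.5}$$

**Lemma 4.** *Let $\pi/2<\theta<\pi$, $\lambda_1(J)>0$ and $\lambda=\lambda_1(J)|\cos\theta|e^{i\theta}$. Then on $J\times J$*
$$G^J_0\le|G^J_\lambda|\le(1+s^{-2})^2|G_\lambda| .$$

*Proof.* For $t\ge\lambda_1(J)$,
$$\operatorname{Re}\frac1{t+\lambda}-\frac1t=\frac{-t\operatorname{Re}\lambda-|\lambda|^2}{t|t+\lambda|^2}\ge0.$$
Hence $|g^J_\lambda|\ge g^J_0$, and so $\operatorname{Re}(1/g_\lambda^J)\le1/g_0^J$. The logarithmic derivative of $u_-/u_+$ is $1/g$. This gives the Davies–Harrell formula
$$G(x,y)^2=g(x)g(y)\exp\Big(-\int_x^y\frac{dt}{g(t)}\Big),\qquad x\le y,$$
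for both $G^J_\lambda$ and $G_0^J$. The first inequality follows.

In (3.3) we may assume by symmetry that $y$ lies between $x$ and $z$. The right side then equals
$$G^J_\lambda(x,y)\Big(1-\frac{G^J_\lambda(y,z)^2}{g^J_\lambda(y)g^J_\lambda(z)}\Big).$$
By (3.1), one cut multiplies the modulus by at most $1+s^{-2}$. The interval $J$ is obtained from $I$ by at most two cuts. ∎

Let $T$ have kernel $u_-(x\wedge y)u_+(x\vee y)$ on $J$, and let $|T|$ have the modulus of this kernel. Put
$$B_X(T)=\sup_{z\in J}\big(\|u_-1_{x<z}\|_X\|u_+1_{x>z}\|_{X'}+\|u_-1_{x<z}\|_{X'}\|u_+1_{x>z}\|_X\big).$$
Then
$$\tfrac12B_X(T)\le\|T\|_X\le\||T|\|_X\le2B_X(T). \tag{3.6}$$
The first inequality follows by testing the two rank-one corners of $T$. The last is Muckenhoupt's weighted Hardy inequality [12], applied to the two triangular parts. Since $\|A_J^{-1}\|_{L^2}=1/\lambda_1(J)$, condition (b) is equivalent to
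$$B_X(A_J^{-1})\le C\,B_{L^2}(A_J^{-1})\quad\text{whenever }\lambda_1(J)>0. \tag{3.7}$$

**Proof of (a) ⇒ (b).** Choose $\theta\in(\pi/2,\pi-\omega(X))$, and take $\lambda$ as in Lemma 4. By that lemma and (3.6),
$$\|A_J^{-1}\|_X\le C\|R_\lambda\|_X\le C'/\lambda_1(J).\qquad∎$$

## 4. Local estimates

In §§4–6 we assume (b). Note that $L^2$ itself satisfies (b). We write $\langle f\rangle_Q$ for the mean of $f$ over $Q$, and $M$ for the Hardy–Littlewood maximal operator.

After multiplying $\rho$ by a small constant, we may assume
$$|\rho'|\le\tfrac1{100},\qquad B(x,10\rho(x))\Subset I,\qquad\rho(x)\int_{B(x,10\rho(x))}|q|\le\tfrac1{100}.$$

Let $J\subset B(x,10\rho(x))$ be an interval, so that $|J|\int_J|q|\le1/5$. Let $\Gamma^J\le|J|/4$ be the Dirichlet Green function of $-D^2$ on $J$. Then
$$\lambda_1(J)\ge|J|^{-2},\qquad G_0^J\ge\tfrac12\Gamma^J. \tag{4.1}$$
The first bound follows from $\|u\|_\infty^2\le\frac{|J|}4\|u'\|_2^2$ on $H^1_0(J)$. The second follows from the Neumann series in $q$ and (3.2) for $\Gamma^J$.

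Comparing a function $u$ with its linear interpolant on $J$ gives $\sup_J|u|\le3\langle|u|\rangle_J+|J|\int_J|u''|$. Absorbing the term with $q$, we get
$$\sup_J|u|\le C\big\langle|u|+|J|^2|Au|\big\rangle_J,\qquad u\in D(A). \tag{4.2}$$

**Cells.** The map $x\mapsto x+\rho(x)$ is an increasing homeomorphism of $I$ without fixed points. An orbit $(x_j)_{j\in\mathbb Z}$ therefore partitions $I$ into cells $Q_j=[x_j,x_{j+1})$. Their lengths $\rho_j=\rho(x_j)$ satisfy $|\rho_{j+1}/\rho_j-1|\le1/100$. Put $Q_j^*=Q_{j-1}\cup Q_j\cup Q_{j+1}$.

Let $B\subset Q_j^*$ be an interval and $J$ its concentric double. By (4.1), $G^J_0\ge|B|/16$ on $B\times B$. So (b) gives
$$\|1_B\|_X\|1_B\|_{X'}\le C|B|. \tag{4.3}$$
Hence $w|_{Q_j^*}$ extends by repeated reflection to an $A_p(\mathbb R)$ weight, with constant independent of $j$. By Muckenhoupt's maximal theorem, $M$ is bounded on $L^p(Q_j^*,w)$ uniformly in $j$.

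For an operator $T$ on $\mathbb R$ put $T^{\rm loc}=\sum_j1_{Q_j}T1_{Q_j^*}$. The weighted Mikhlin theorem [13] and the bounded overlap of the $Q_j^*$ give, for every $\sigma>0$,
$$\|F(-D^2)^{\rm loc}\|_X\le C_\sigma\|F\|_{H^\infty(\Sigma_\sigma)}. \tag{4.4}$$

**Grouping cells by size.** For $i\in\mathbb Z$ let
$$Z_i=\bigcup\{Q_j:2^i\le\rho_j<2^{i+1}\},\qquad E_i=\bigcup_{l<i}Z_l .$$
Let $\partial_i$ be the boundary of $E_i$ in $I$. Each $z\in\partial_i$ separates a component $J$ of the interior of $E_i$ from a cell $Q(z)\subset Z_i$. Put $h_z=h_0^{J,z}$, extended by zero.

**Lemma 5.** *Uniformly in $i$, each such component satisfies $\|A_J^{-1}\|_X\le C4^i$. Moreover, for all scalars $t_z$,*
$$\Big\|\sum_{z\in\partial_i}t_zh_z\Big\|_X^p\le C\sum_{z\in\partial_i}|t_z|^p\|1_{Q(z)}\|_X^p .$$

*Proof.* The first claim follows from (b) and (H2).

The same bound holds for the interval $J^+$ obtained by adjoining $Q(z)$ to $J$. Let $v=A_{J^+}^{-1}1_{Q(z)}$. On $J$ we have $v=v(z)h_z$. Apply (4.1) to the union of the two cells adjacent to $z$. By domain monotonicity this gives $v(z)\ge4^i/C$. Thus
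$$\|h_z\|_X\le C4^{-i}\|v\|_X\le C\|1_{Q(z)}\|_X.$$
At most two of the $h_z$ are nonzero at any point, so the second claim follows. ∎

Fix $\theta<\pi$. For $|\arg\lambda|\le\theta$ put $k=\sqrt\lambda$ and $\kappa=\operatorname{Re}k\ge|k|\cos(\theta/2)$. Let $R^0_\lambda$ be convolution with $e^{-k|x|}/(2k)$.

**Lemma 6.** *Let $f\in L^2$, $u=R_\lambda f$ and $N_j:=|k|\rho_j\ge1$. For $x\in\overline{Q_j}$,*
$$|u(x)-R^0_\lambda(1_{Q_j^*}f)(x)|\le\frac C{N_j}\big(H_j(x)+\langle|u|\rangle_{Q_j^*}\big),$$
*where*
$$H_j(x)=\frac1{|k|}\int_{Q_j^*}e^{-\kappa|x-y|/2}|f(y)|\,dy\le\frac C{|\lambda|}\min\big\{M(1_{Q_j^*}f)(x),\ N_j\langle|f|\rangle_{Q_j^*}\big\}.$$

*Proof.* Let $\tilde G$ be the Green function of $-D^2+q1_{Q_j^*}+\lambda$ on $\mathbb R$. Since $\int_{Q_j^*}|q|\le|k|/N_j$, the $n$-th term of its Neumann series is at most $(2|k|)^{-1}(2N_j)^{-n}e^{-\kappa|x-y|}$. The $y$-derivative of that term is at most $|k|$ times this bound. So
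$$\Big|\tilde G(x,y)-\frac{e^{-k|x-y|}}{2k}\Big|\le\frac{e^{-\kappa|x-y|}}{2|k|N_j},\qquad|k||\tilde G|+|\partial_y\tilde G|\le2e^{-\kappa|x-y|}.$$

Take a smooth $\chi$ with compact support inside $Q_j^*$, equal to $1$ within distance $\rho_j/2$ of $Q_j$, with $|\chi^{(n)}|\le C\rho_j^{-n}$ for $n\le2$. Then
$$(-D^2+q+\lambda)(\chi u)=\chi f-2(\chi'u)'+\chi''u.$$
Consequently
$$u(x)=\int\tilde G(x,y)\chi f\,dy+\int\big(2\chi'\,\partial_y\tilde G(x,y)+\chi''\tilde G(x,y)\big)u\,dy .$$
Wherever $\chi(y)\ne1$ we have $|x-y|\ge\rho_j/2$, and hence $e^{-\kappa|x-y|/2}\le C/N_j$. The main estimate follows. The bounds on $H_j$ are immediate. ∎

## 5. Proof of (b) ⇒ (a)

Let $\operatorname{Re}\lambda>0$, $f\in X\cap L^2$ and $u=R_\lambda f$. Let $N\ge1$ be a constant to be fixed, and choose $i$ with $N\le2^i|k|<2N$. Define
$$Pv=\sum_j1_{Q_j}\langle v\rangle_{Q_j^*}+\sum_{z\in\partial_i}h_z\langle v\rangle_{Q(z)^*}.$$
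This operator is positive and linear. By (4.3) and Lemma 5, it is bounded on both $X$ and $L^2$, uniformly in $i$.

Outside $E_i$ we have $N_j\ge N$, and we estimate $u$ by Lemma 6. On each component $J$ of $E_i$, (3.5) gives
$$|u|\le A_J^{-1}(1_J|f|)+\sum_z|u(z)|h_z.$$
We estimate $u(z)$ by Lemma 6 on the cell $Q(z)$, where $N\le N_j<4N$. Altogether,
$$|u|\le f_1+\frac CNP|u|,$$
where $C$ is independent of $N$ and $\lambda$, and
$$f_1=\sum_JA_J^{-1}(1_J|f|)+\frac C{|\lambda|}\Big(\sum_j1_{Q_j}M(1_{Q_j^*}f)+NP|f|\Big).$$
By §4, $\|f_1\|_X\le CN^2|\lambda|^{-1}\|f\|_X$.

Fix $N$ so that $S=(C/N)P$ has norm at most $1/2$ on both $X$ and $L^2$. Iteration gives $|u|\le\sum_{l<n}S^lf_1+S^n|u|$, and $S^n|u|\to0$ in $L^2$. Hence $|u|\le\sum_{l\ge0}S^lf_1$, and $\|u\|_X\le2\|f_1\|_X$.

Thus $\|\lambda R_\lambda\|_X$ is bounded on $\operatorname{Re}\lambda>0$. The Neumann series of the resolvent extends the bound to a larger sector, so $\omega(X)<\pi/2$. ∎

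## 6. The functional calculus

The next lemma says that a function of low frequency has little norm on the small cells.

**Lemma 7.** *There is $\delta\in(0,1)$ such that, for $i<n$ and $u\in D(A)$ with $u,Au\in X$,*
$$\|1_{Z_i}u\|_X\le C2^{-\delta(n-i)}\big(\|u\|_X+4^n\|Au\|_X\big).$$

*Proof.* For $z\in\partial_l$, (4.2), Hölder's inequality and (4.3) give
$$|u(z)|\,\|1_{Q(z)}\|_X\le C\|1_{Q(z)}(|u|+4^l|Au|)\|_X.$$
Each cell of $Z_l$ equals $Q(z)$ for at most two points $z$. Put $a_l=\|1_{E_l}u\|_X^p$, so that $a_{l+1}-a_l=\|1_{Z_l}u\|_X^p$. By (3.5) with $\lambda=0$ and Lemma 5,
$$a_l\le C_1\big(a_{l+1}-a_l+4^{lp}\|Au\|_X^p\big)$$
for some $C_1\ge1$. Hence
$$a_l\le\vartheta\big(a_{l+1}+4^{lp}\|Au\|_X^p\big),\qquad\vartheta=\frac{C_1}{1+C_1}\in[\tfrac12,1).$$
Iterate for $l=i+1,\dots,n-1$. Since $4^p\vartheta\ge2$, we obtain
$$a_{i+1}\le C\vartheta^{n-i}\big(\|u\|_X^p+4^{np}\|Au\|_X^p\big).$$
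Define $\delta$ by $2^{-\delta p}=\vartheta$. ∎

**Proof of (a) ⇒ (c).** By §3, (b) holds. Given $\sigma>\omega(X)$, choose $\theta$ with $\omega(X)<\pi-\theta<\sigma$. On the rays $|\arg\lambda|=\theta$ put
$$D_\lambda=\lambda\big(R_\lambda-(R^0_\lambda)^{\rm loc}\big),\qquad\eta(t)=\min(t,1/t)^\delta.$$
We claim that
$$\|1_{Z_i}D_\lambda\|_X\le C\eta(2^i|k|). \tag{6.1}$$

If $2^i|k|\ge1$, this follows from Lemma 6, the local boundedness of $M$, and $\|\lambda R_\lambda\|_X\le C$.

If $2^i|k|<1$, choose $n$ with $1\le2^n|k|<2$. Apply Lemma 7 to $u=\lambda R_\lambda f$, for which $Au=\lambda(f-u)$. This gives $\|1_{Z_i}\lambda R_\lambda\|_X\le C(2^i|k|)^\delta$. The kernel of $\lambda R^0_\lambda$ is bounded by $|k|$, so (4.3) gives $\|1_{Z_i}\lambda(R_\lambda^0)^{\rm loc}\|_X\le C2^i|k|$. This proves (6.1).

Estimate (6.1) also holds on $X'$, and $D_\lambda$ has a symmetric kernel. By duality,
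$$\|1_{Z_i}D_\lambda1_{Z_l}\|_X\le C\min\{\eta(2^i|k|),\eta(2^l|k|)\}.$$

Let $F\in H^\infty(\Sigma_\sigma)$ decay polynomially at $0$ and $\infty$. With the rays suitably oriented, Cauchy's formula gives
$$T:=F(A)-F(-D^2)^{\rm loc}=\frac1{2\pi i}\int_{|\arg\lambda|=\theta}F(-\lambda)\,D_\lambda\,\frac{d\lambda}\lambda .$$
Therefore
$$\|1_{Z_i}T1_{Z_l}\|_X\le C\|F\|_\infty\int_0^\infty\min\{\eta(2^it),\eta(2^lt)\}\frac{dt}t\le C2^{-\delta|i-l|/2}\|F\|_\infty .$$
The space $X$ is the $\ell^p$-sum of the spaces $1_{Z_i}X$. Young's inequality on $\ell^p(\mathbb Z)$ yields $\|T\|_X\le C\|F\|_\infty$. Together with (4.4), this gives $\|F(A)\|_X\le C\|F\|_\infty$.

Finally, $A$ is injective: apply Lemma 7 in $L^2$ with $Au=0$ and let $n\to\infty$. For general $F\in H^\infty(\Sigma_\sigma)$ put $F_n(z)=F(z)\big(z/(1+z)^2\big)^{1/n}$. Then $\|F_n\|_\infty\le C\|F\|_\infty$, and $F_n(A)\to F(A)$ strongly in $L^2$. Fatou's lemma gives (c).

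Since (c) contains (a), Theorem 3 is proved. ∎

## 7. Completion of the proof of Theorem 1

We use the following known results.

* On $L^p$ spaces, a bounded $H^\infty$-calculus of angle $<\pi/2$ makes the semigroup $\mathcal R$-bounded on a sector (Kalton–Weis). This implies maximal regularity on $(0,\infty)$ (Weis), which implies bounded analyticity (Dore). See [14, Chapters 10 and 17].
* If $S,T$ are $C_0$-semigroups on a Banach lattice, $0\le S(t)\le T(t)$ for all $t$, and $T$ is analytic, then $S$ is analytic (Glück [15]).

The first item gives (c) ⇒ (d) ⇒ (a), and (e) ⇒ (a) is trivial. It remains to prove (c) ⇒ (e).

Take any sequences $t_n>0$ and $W_n\ge V$. On $Y=L^p(w\,d\mu;\ell^2)$ consider the diagonal semigroups
$$T(t)=(e^{tt_nL_V})_n,\qquad S(t)=(e^{tt_nL_{W_n}})_n .$$
By the first item, $T$ is bounded and analytic. Increasing the potential decreases the semigroup, so $0\le S\le T$. Both semigroups are strongly continuous, as one checks on finitely supported sequences. By Glück's theorem $S$ is analytic. Hence $S'(1)=(t_nL_{W_n}e^{t_nL_{W_n}})_n$ is bounded on $Y$.

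It follows that $\{tL_We^{tL_W}:t>0,\ W\ge V\}$ is $\mathcal R$-bounded. Otherwise, concatenating finite families whose square-function constants tend to infinity would give an unbounded diagonal operator. Let $K$ be the $\mathcal R$-bound. With $t=\operatorname{Re}z$,
$$e^{zL_W}=e^{tL_W}+\sum_{n\ge1}\frac{n^n}{n!}\Big(\frac{z-t}t\Big)^n\Big(\frac tnL_We^{\frac tnL_W}\Big)^n .$$
The operators $e^{tL_W}$ form an $\mathcal R$-bounded set by domination. For $z\in\Sigma_\delta$ the $n$-th term has $\mathcal R$-bound at most $2(eK\tan\delta)^n$. These bounds are summable for small $\delta$, which proves (e). ∎

## 8. Proof of Theorem 2

We use the variable $x$ and the operator $-D^2+q$ of §2. Now $\nu>-1$.

By (H2), $\lambda_1((0,r))>0$ for every $r$. So by §3 the solution $\phi$ exists, is positive, and is unique up to a factor. Testing its equation with cutoffs of $\phi$ gives
$$r^\nu\phi(r)\phi'(r)=\int_0^r(\phi'^2+V\phi^2)\,x^\nu dx\ge0.$$
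Thus $\phi$ is nondecreasing.

Put $\Phi=x^{\nu/2}\phi$ and $\ell=1-\alpha/2$, and set
$$\beta=\frac{\gamma_V}\ell+\frac\nu2,\qquad\tau=\frac{m+1}{p\ell}-\frac\nu2,\qquad a=\tau-\frac1p .$$
The space $L^p_m$ becomes $X=\{f:x^af\in L^p(dx)\}$, and $\|1_{(r,2r)}\|_X=Cr^\tau$. Passing to $X'$ replaces $\tau$ by $1-\tau$. Since $\nu+1=(c+1-\alpha)/\ell$, condition (ii) reads
$$\beta+\tau>0\quad\text{and}\quad\beta+1-\tau>0. \tag{8.1}$$

**Estimates near $0$.** Suppose that $b>-1/2$ and that $\Phi(x)/\Phi(y)\le C(x/y)^b$ for $x\le y$. The latter inequality holds for $b=\nu/2$ and for every $b<\beta$. For $x\le y<r$,
$$G_0^{(0,r)}(x,y)=\Phi(x)\Phi(y)\int_y^r\frac{dt}{\Phi(t)^2}\le C\Big(\frac xy\Big)^b\int_y^r\Big(\frac yt\Big)^{2b}dt. \tag{8.2}$$
Let $K_b$ be the symmetric kernel equal to $y^{-1}(x/y)^b$ for $x\le y$. Then
$$G^{(0,r)}_0\le Cr^2K_b,\qquad\int_0^rg_0^{(0,r)}\le C_2r^2 .$$

A superscript $W$ will indicate that $V$ is replaced by $W\ge V$. We have $G_0^{W,(0,r)}\le G_0^{(0,r)}$. Let $|\lambda|=1/(2C_2r^2)$. By (3.2), the Neumann series in $\lambda$ and the resolvent identity,
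$$|G_\lambda^{W,(0,r)}|\le2G_0^{(0,r)},\qquad G^{(0,r)}_{|\lambda|}\ge\tfrac12G^{(0,r)}_0. \tag{8.3}$$

**(i) ⇒ (ii).** Take $b=\nu/2$. By (8.3), domain monotonicity and (i), $\|A_{(0,r)}^{-1}\|_X\le Cr^2$ for all $r$. By (8.2) and the monotonicity of $\phi$,
$$A_{(0,4r)}^{-1}1_{(r,2r)}\ge C^{-1}r^2\,\frac{\Phi(r)}{\Phi(4r)^2}\,\Phi\quad\text{on }(0,r).$$
Hence $\|\Phi1_{(0,r)}\|_X\le Cr^\tau\Phi(4r)^2/\Phi(r)$.

Put $d_n=(4^{n\tau}\Phi(4^n))^p$ and $S_n=\sum_{l\le n}d_l$. Monotonicity of $\phi$ gives $d_l\le C\|\Phi1_{(4^l,4^{l+1})}\|_X^p$ and $d_n\le Cd_{n+1}$. Therefore
$$S_n\le Cd_{n+1}^2/d_n.$$
Fix $n_0$ and let $t_n=d_n^{-1}\sum_{l=n_0}^nd_l$. Then $t_{n_0}=1$ and $t_n\le C(d_{n+1}/d_n)^2$, so
$$t_{n+1}=1+t_nd_n/d_{n+1}\le1+\sqrt{Ct_n}.$$
Thus $t_n\le C_3$, with $C_3$ independent of $n$ and $n_0$.

Letting $n_0\to-\infty$ gives $S_n\le C_3d_n$, that is, $S_{n-1}\le(1-1/C_3)S_n$. It follows that
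$$d_l\le C_3(1-1/C_3)^{n-l}d_n\qquad(l\le n).$$
Using monotonicity of $\phi$ between the points $4^n$, we get $\Phi(x)/\Phi(y)\le C(x/y)^{\epsilon-\tau}$ for $x\le y$ and some $\epsilon>0$. So $\beta+\tau>0$. The same argument on $X'$ gives the other half of (8.1).

**(ii) ⇒ (iii).** Choose $b$ with $\max(-\tau,\tau-1)<b<\beta$. Then $b>-1/2$, and $K_b$ is bounded on $X$ by (3.6). Let $|\arg\lambda|\le\theta<\pi$, $r=(2C_2|\lambda|)^{-1/2}$ and $G=G^W_\lambda$. All constants below are independent of $W$ and $\lambda$.

We first show that, for some $\epsilon>0$,
$$|G(x,y)|\le Cre^{-\epsilon|x-y|/r}\qquad(x,y\ge r). \tag{8.4}$$
The form is $\mathfrak a_W(v)=\int\big(|v'-\frac\nu{2t}v|^2+W|v|^2\big)dt$. Put $\mathcal E(v)=\mathfrak a_W(v)+|\lambda|\|v\|_2^2$. Sobolev's inequality on $(t,t+r)$ gives $|v(t)|^2\le Cr\mathcal E(v)$ for $t\ge r$.

Let $\zeta(t)=\epsilon r^{-1}\min(|t-y|,|x-y|)$ and $v=e^\zeta G(\cdot,y)$. Testing the equation for $G(\cdot,y)$ with $e^\zeta v$ yields
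$$\cos(\theta/2)\,\mathcal E(v)\le\big|\mathfrak a_W(v)+\lambda\|v\|_2^2\big|\le|v(y)|+C\epsilon\,\mathcal E(v).$$
For small $\epsilon$ this gives $\mathcal E(v)\le C(r\mathcal E(v))^{1/2}$. Hence $\mathcal E(v)\le Cr$ and $|v(x)|\le Cr$, which is (8.4).

Let $h$ be the solution $h_\lambda^{(0,r),r}$ for the potential $W$. By (3.4) and (8.3), $|h(x)|\le2\Phi(x)/\Phi(r)\le C(x/r)^b$. We distinguish three regions.

* If $x\le y\le r$, then $G(x,y)=G_\lambda^{W,(0,r)}(x,y)+h(x)h(y)G(r,r)$. So $|\lambda G|\le CK_b\cdot\big(1+(y/r)^{2b+1}\big)\le CK_b$.
* If $x\le r\le y$, then $G(x,y)=h(x)G(r,y)$. So $|\lambda G|\le CK_b\cdot(y/r)^{b+1}e^{-\epsilon y/r}\le CK_b$.
* If $r\le x\le y/2$, then $|\lambda G|\le Cr^{-1}e^{-\epsilon y/(2r)}\le CK_b$.

Up to symmetry, the remaining region is $r\le x\le y\le2x$, where we use (8.4). Altogether,
$$|\lambda R^W_\lambda f|\le CK_b|f|+Cx^{-a}M(x^af).$$
A positive bounded operator satisfies the $\ell^2$-valued inequality on $X$. The operator $M$ satisfies it on $L^p(dx)$, by the Fefferman–Stein theorem. So the resolvent family is $\mathcal R$-bounded.

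By Cauchy's formula, the operators $e^{zL_W}$ with $z$ in a proper subsector of $\Sigma_{\pi/2}$ are integrals of such a family against measures of uniformly bounded variation. They are therefore $\mathcal R$-bounded too.

**(iii) ⇒ (iv) ⇒ (i).** Condition (iii) gives $\omega(X)=0$, so (iv) follows from Theorem 1(c). Taking $F(z)=\lambda/(\lambda+z)$ in (iv) gives (i). ∎
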